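\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The well-posedness threshold for the periodic Muskat problem]{Sharp well-posedness and nonexistence results for the periodic Muskat problem}
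\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic interfaces between two fluids of equal viscosity in a porous medium, the heavier fluid lying below.
We first solve the Muskat problem for initial interfaces whose Zygmund seminorm is small at small scales. Such interfaces may be nowhere differentiable.
The solution is real-analytic for positive times, unique among all weak solutions with graph interface, and global if the smallness holds at all scales.
We then locate the threshold for well-posedness: the problem generates a semiflow on the Besov space $B^s_{p,q}(\mathbb S)$, $q<\infty$, whenever $s\geq 1+1/p$, while for $s<1+1/p$ generic data admit no weak graph solution on any time interval.
In particular, well-posedness in $H^s(\mathbb S)$ holds exactly for $s\geq3/2$, which proves the periodic case of a conjecture of A.-V.~Matioc and B.-V.~Matioc. Existence fails for some Lipschitz data as well.
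\end{abstract}

\maketitle

\section{Introduction and the main results}\label{S1}
This paper deals with the evolution problem
\begin{equation}\label{P}
\p_tf=(\Psi(f))',\quad t>0,\qquad f(0)=f_0,
\end{equation}
for a function $f(t)$ on $\s:=\R/2\pi\Z$, where $(\,\cdot\,)'=\p_x$ and
\[
\Psi(f)(x):=\frac1\pi\int_{-\pi}^{\pi}\arctan\frac{\tanh((f(x)-f(x-s))/2)}{\tan(s/2)}\,ds.
\]
The graph $[y=f(t,x)]$ is the interface between two incompressible fluids of equal viscosity which move under gravity in a homogeneous porous medium. The denser fluid is the lower one and there is no surface tension.
For smooth $f$, differentiation under the integral sign and the identity
\[
\PV\int_{-\pi}^\pi\p_s\ln\Big|\sin\frac{s+i(f(x)-f(x-s))}{2}\Big|\,ds=0
\]
turn \eqref{P} into the contour-integral formulation \cite[(1.1)]{MM}, with time scaled so that $k\Delta_\rho=2\mu$ in the notation used there.

On the line, the Muskat problem is invariant under the scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$. The spaces $H^{3/2}$, ${\rm C}^1$, $W^1_\infty$, and $B^{1+1/p}_{p,q}$ are critical for this scaling, and all of them embed into the Zygmund class $B^1_{\infty,\infty}$.
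The following results are the closest to ours. Many of them are formulated on the line.
\begin{itemize}
\item[$(i)$] {\bf Subcritical data:} C\'ordoba and Gancedo \cite{CG07} solved the problem in $H^3$. A.-V.~Matioc and B.-V.~Matioc \cite[Theorem 1.1]{MM} proved that \eqref{P} generates a semiflow on $H^s(\s)$ for $s\in(3/2,2)$, and that the solutions are real-analytic for $t>0$. See also \cite{AM22,AL20,NP20}.
\item[$(ii)$] {\bf Critical data:} Local existence and uniqueness for large data are due to Alazard and Q.-H.~Nguyen \cite{AN23} in $H^{3/2}$, to Chen, Q.-H.~Nguyen, and Xu \cite{CNX22} in $\dot{\rm C}^1\cap L_2$, and to Abels, Matioc, and Walker \cite{AMW26} in $B^{1+1/p}_{p,1}$, $1<p<\infty$ (for general viscosities).
Global solutions exist for data that are small in $\dot H^{3/2}$ \cite{AN23} or in $\dot B^1_{\infty,1}$ \cite{Ng22}, and for slopes less than $1$ \cite{Ca19}. Among these results, only \cite{AN23} allows an unbounded slope.
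\item[$(iii)$] {\bf Continuation:} A solution can be continued as long as it is bounded in $H^s$ for some $s>3/2$ \cite{MM}, or as long as its slope is bounded and has a fixed modulus of continuity \cite{CGSV17}.
\item[$(iv)$] {\bf Ill-posedness:} Some smooth graphs turn over in finite time \cite{CCFGL12}. It is conjectured in \cite[Remark 1.2]{MM} that $s=3/2$ is the threshold for well-posedness in $H^s$. Paduro \cite{Pa22} showed that the second Picard iterate of truncations of the equation is discontinuous in certain supercritical spaces. Local solvability for large Lipschitz data is left open in \cite{CNX22}; see also \cite[Section 1.3]{CGSV17}.
\end{itemize}

We work directly in the Zygmund class. For $f\in{\rm C}(\s)$ and $R\in(0,\infty]$ let
\[
[f]_R:=\sup_{x\in\R,\ 0<h<R}\frac{|f(x+h)-2f(x)+f(x-h)|}{h}.
\]
A {\em classical solution} on $[0,T)$ is a function in ${\rm C}([0,T)\times\s)\cap{\rm C}^\infty((0,T)\times\s)$ which satisfies \eqref{P} pointwise.
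A {\em weak solution} on $[0,T]$ is a function in ${\rm C}([0,T],L_2(\s))$ whose subgraph is transported, in the sense of distributions, by the Darcy velocity; see Definition~\ref{D:weak}.
For functions in ${\rm C}([0,T],H^s(\s))$, $s>1/2$, this just means that \eqref{P} holds in the sense of distributions.
We write $\|\cdot\|_p$ for the norm of $L_p(\s)$ and $\overline{f}$ for the mean of $f$.

\begin{thm}\label{MT1}
There are an absolute constant $\e_0>0$ and times $T(R)>0$, $R\in(0,\infty]$, such that the following assertions are true for each $f_0\in{\rm C}(\s)$ with $[f_0]_R\leq\e_0$.
\begin{itemize}
\item[$(i)$] {\bf Existence and smoothing:} There is a maximal classical solution $f=f(\cdot;f_0)$ to \eqref{P}. Its existence time satisfies $T_+(f_0)\geq T(R)$, and $f$ is real-analytic in $(0,T_+(f_0))\times\R$.
\item[$(ii)$] {\bf Unconditional uniqueness and stability:} For each $T<T_+(f_0)$ there is a constant $C'$ such that every weak solution $\wt f$ on $[0,T]$ with $\|\wt f(0)-f_0\|_2\leq1$ satisfies
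\[
\max_{t\in[0,T]}\|\wt f(t)-f(t)\|_2\leq C'\|\wt f(0)-f_0\|_2^{1/2}.
\]
\item[$(iii)$] {\bf Blow-up criterion:} If $T_+(f_0)<\infty$, then
\[
\liminf_{t\nearrow T_+(f_0)}\,[f(t)]_r\geq\e_0\qquad\text{for every $r>0$.}
\]
\item[$(iv)$] {\bf Global existence:} If $R=\infty$, then $T_+(f_0)=\infty$ and, with an absolute constant $C$,
\[
\|f(t)-\overline{f_0}\|_2\leq Ce^{-t}\|f_0-\overline{f_0}\|_2,\qquad t\geq0.
\]
\end{itemize}
\end{thm}

\begin{rem}
The quotient defining $[f]_R$ is the difference of the means of $f'$ over two adjacent intervals. Hence Theorem~\ref{MT1} applies whenever $f_0'\in{\rm VMO}$, a class of data containing both $H^{3/2}(\s)$ and ${\rm C}^1(\s)$, and the solution is global if $f_0'$ is small in ${\rm BMO}$.
The slope need not be a function at all. For small $c\neq0$, part $(iv)$ applies to the nowhere differentiable function $c\sum_{n\geq0}2^{-n}\cos(2^nx)$.
\end{rem}

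Our second result determines the Besov spaces in which \eqref{P} is well-posed. We denote by $b^s_{p,q}(\s)$ the closure of ${\rm C}^\infty(\s)$ in $B^s_{p,q}(\s)$. It coincides with $B^s_{p,q}(\s)$ if $q<\infty$.

\begin{thm}\label{MT2}
Let $p,q\in[1,\infty]$ and $s\in\R$ be such that $X:=b^s_{p,q}(\s)\hookrightarrow L_2(\s)$.
\begin{itemize}
\item[$(i)$] {\bf Well-posedness for $s\geq1+1/p$:} Theorem~\ref{MT1} applies to each $f_0\in X$, the solution belongs to ${\rm C}([0,T_+(f_0)),X)$, and $[(t,f_0)\mapsto f(t;f_0)]$ is a semiflow on $X$.
\item[$(ii)$] {\bf Generic nonexistence for $s<1+1/p$:} For all $f_0$ in a dense $G_\delta$-subset of $X$, there is no $T>0$ for which \eqref{P} has a weak solution on $[0,T]$.
\item[$(iii)$] {\bf Nonexistence for Lipschitz data:} The conclusion of $(ii)$ also holds for a function $f_0\in W^1_\infty(\s)\cap B^2_{1,\infty}(\s)$ which is smooth away from one point.
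\end{itemize}
\end{thm}

For $p=q=2$ and $s\geq0$ we find that \eqref{P} is well-posed in $H^s(\s)$ if and only if $s\geq3/2$. This proves the periodic case of the conjecture in \cite{MM}.
The function in $(iii)$ belongs to $B^{1+1/p}_{p,\infty}(\s)$ for all $p$. Thus neither the smallness condition in Theorem~\ref{MT1} nor the closure in the definition of $X$ can be dropped.

Some questions are not settled here. All our solutions are graphs, so overturned or mixing solutions are not excluded. Theorem~\ref{MT1} admits only corners with a small jump of the slope, and does not contain the result of \cite{Ca19}. We also do not decide whether a smooth solution can break down while its slope stays bounded.

The main obstacle is that the dissipation in \eqref{P} carries the factor $(1+f'^2)^{-1}$, which is meaningless for our data. In Section~\ref{S3} we derive a transport-diffusion equation for each dyadic block of $f$, in which the dissipation and the error term carry the same factor, evaluated at the slope seen at that scale.
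This is a frequency-localized counterpart of the null structure found by Alazard and Nguyen \cite{AN23}; see also the paralinearization in \cite{AL20}.
In Section~\ref{S4} we combine it with a maximum principle for dyadic blocks, in the spirit of Wang and Zhang \cite{WZ11}, and with a relative energy inequality, to prove Theorem~\ref{MT1}. For the Peskin problem, data in $B^1_{\infty,\infty}$ were treated by other methods in \cite{CN23}.
Theorem~\ref{MT2} is proved in Sections~\ref{S5} and~\ref{S6}. The only result on the Muskat problem that we use is \cite[Theorem 1.1]{MM}, recalled in Theorem~\ref{T:A}.

Throughout, $C$ denotes absolute constants, other dependences being indicated by subscripts, and $\jb{x}:=(1+x^2)^{1/2}$.

\section{The equations of motion and the weak formulation}\label{S2}
Let $\Sigma:=\s\times\R$ and identify $z=(x,y)$ with $x+iy$. The function
\[
\Theta(x,y):=\arctan\frac{\tanh(y/2)}{\tan(x/2)}=\lim_{N\to\infty}\sum_{|n|\leq N}\arctan\frac{y}{x+2\pi n}
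\]
jumps by $\pi\sign y$ across $x=0$, and satisfies $\p_y\Theta+i\p_x\Theta=\frac12\cot(z/2)$ elsewhere in $\Sigma$.
For $f\in L_1(\s)$ we put $z_f(\xi):=(\xi,f(\xi))$ and
\[
\rho[f]:={\bf 1}_{[y<f(x)]},\qquad \psi[f](z):=\frac1\pi\int_\s\Theta(z-z_f(\xi))\,d\xi,\qquad v[f]:=(-\p_y\psi[f],\p_x\psi[f]).
\]
Then $|\Psi(f)|\leq\pi$ and
\begin{align}
\Psi(f)(x)&=\psi[f](x,f(x))=\frac1\pi\PV\int_\R\arctan\frac{f(x)-f(\xi)}{x-\xi}\,d\xi,\label{Psi}\\
v[f](z)&=-\frac1\pi\PV\int_\R\frac{z-z_f(\xi)}{|z-z_f(\xi)|^2}\,d\xi+\big(0,\sign(y-f(x))\big),\label{v}
\end{align}
the principal values being taken at infinity. These two formulas make sense for any period and are compatible with translations and with the scaling.
We have ${\rm div}\,v[f]=0$ and ${\rm rot}\,v[f]=-2\p_x\rho[f]$, so $v[f]$ is the velocity given by Darcy's law.

\begin{lemma}\label{L:v}
The maps $v:L_2(\s)\to L_1(\Sigma)^2$ and $\Psi:L_2(\s)\to L_2(\s)$ are continuous. If $s\in(1/2,1)$, then $\Psi:H^s(\s)\to H^{1/2}(\s)$ is continuous.
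\end{lemma}
\begin{proof}
The function $\Gamma(z):=\cot(z/2)+i\sign y$ belongs to $L_1(\Sigma)$, and
\[
v^1-iv^2=-\frac1{2\pi}\int_\s\Gamma(z-z_f(\xi))\,d\xi+\frac{i}{2\pi}\int_\s\big[\sign(y-f(\xi))-\sign(y-f(x))\big]\,d\xi.
\]
The first two claims follow from the continuity of translations in $L_1(\Sigma)$ and from dominated convergence.
Next, $|\Theta|\leq\pi/2$, and $|\nabla\Theta|\leq C/|x|$ for $0<|x|\leq\pi$. Splitting the integral that defines $\psi[f]$ at $|x-\xi|=2d$, where $d:=|z-\wt z|\leq1/2$, we get $|\psi[f](z)-\psi[f](\wt z)|\leq Cd\ln(1/d)$. Therefore, for each $\vartheta\in(0,1)$,
\[
\|\Psi(f)(\cdot+h)-\Psi(f)\|_2\leq C_\vartheta\big(|h|+\|f(\cdot+h)-f\|_2\big)^\vartheta.
\]
So $\Psi$ maps bounded subsets of $H^s(\s)$ to bounded subsets of $H^r(\s)$, $r<s$, and interpolation gives the last claim.
\end{proof}

\begin{defn}\label{D:weak}
A function $f\in{\rm C}([0,T],L_2(\s))$ is a weak solution, with initial value $f(0)$, if
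\begin{equation}\label{TE}
\p_t\rho[f]+{\rm div}(\rho[f]v[f])=0\qquad\text{in $\mathcal D'((0,T)\times\Sigma)$.}
\end{equation}
\end{defn}

For smooth $\phi$ with bounded gradient let $\kB(f,\phi):=\int_\Sigma\rho[f]\,v[f]\cdot\nabla\phi\,dz$. This is a continuous function of $f\in L_2(\s)$, and the divergence theorem gives
\begin{equation}\label{B}
\kB(f,\phi)=\int_\s\phi(x,f(x))\,(\Psi(f))'\,dx\qquad\text{for $f\in{\rm C}^\infty(\s)$.}
\end{equation}
Cutting off in $y$ and using Lemma~\ref{L:v}, we see that \eqref{TE} is equivalent to
\begin{equation}\label{WF}
\frac{d}{dt}\int_\s\int_0^{f}\phi\,dy\,dx=\kB(f,\phi)+\int_\s\int_0^f\p_t\phi\,dy\,dx
\end{equation}
for all smooth $\phi=\phi(t,x,y)$ with bounded first derivatives. It suffices to verify \eqref{WF} for $\phi\in{\rm C}_0^\infty(\Sigma)$. By \eqref{B}, classical solutions are weak solutions.

\begin{prop}\label{PE}
Each weak solution satisfies \eqref{P} in the sense of distributions. Conversely, if $f\in{\rm C}([0,T],H^s(\s))$, $s>1/2$, satisfies \eqref{P} in the sense of distributions, then $f$ is a weak solution.
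\end{prop}
\begin{proof}
If $\phi=\phi(x)$, then $\kB(f,\phi)=-\int_\s\phi'\Psi(f)\,dx$ for all $f\in L_2(\s)$, by \eqref{B} and density. This proves the first claim.
For the second we may assume $s<1$. Let $\phi\in{\rm C}_0^\infty(\Sigma)$. Both $\Psi$ and $f\mapsto\phi(\cdot,f)$ are continuous from $H^s(\s)$ to $H^{1/2}(\s)$, so \eqref{B} extends to $H^s(\s)$ as a pairing of $H^{1/2}(\s)$ with $H^{-1/2}(\s)$.
If $(\varphi_n)$ is a mollifier on $\s$, then
\[
\frac{d}{dt}\int_\s\int_0^{\varphi_n*f}\phi\,dy\,dx=\int_\s\phi(\cdot,\varphi_n*f)\,(\varphi_n*\Psi(f))'\,dx,
\]
and \eqref{WF} follows for $n\to\infty$.
\end{proof}

\section{The Muskat problem as a system for the dyadic blocks}\label{S3}
Fix a real even Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$ and $\widehat\chi=0$ outside $(-2,2)$. For $j\in\Z$ let $S_jf:=2^j\chi(2^j\cdot)*f$ and $\Delta_j:=S_j-S_{j-1}$, and set
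\[
b_j:=2^j\Delta_jf,\qquad m_j:=(S_jf)',\qquad a_j:=A(m_j),\qquad\text{where}\quad A(u):=\frac1{1+u^2}.
\]
On $\s$ we have $b_j=0$ and $S_jf=\overline f$ for $j<0$. With $\sigma:=1/100$ and $\eta\in(0,1]$, our standing hypothesis at the frequency $2^j$ is
\[
H_j(\eta):\qquad\|b_k\|_\infty\leq\eta\,2^{\sigma|k-j|}\quad\text{for all $k\in\Z$.}
\]

We call a function $G$ {\em admissible} if $G=(c_0+c_1A)^\theta$, with $c_0,c_1\geq0$ not both zero and $|\theta|\leq1$. Since $|A^{(\ell)}|\leq C_\ell A$ and $\jb{\wt u}\leq\jb{u}(1+|u-\wt u|)$, admissible functions satisfy
\begin{equation}\label{adm}
|G^{(\ell)}|\leq C_\ell G,\qquad G(u)\leq(1+|u-\wt u|)^2G(\wt u).
\end{equation}

Let $\Lambda:=(-\p_x^2)^{1/2}$. To extract a damping term from $\Lambda$ we perturb its kernel at low frequencies, an idea taken from Li \cite{Li13}. Choose $\kappa\in(0,1]$ with $\frac\kappa4|\chi(y/4)|\leq1/(\pi y^2)$ for all $y\neq0$, and define
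\[
\kL_ju:=\Lambda u-\kappa2^j(u-S_{j-2}u)=\PV\int_\R(u-u(\cdot-y))\Big[\frac1{\pi y^2}-\kappa4^{j-1}\chi(2^{j-2}y)\Big]\,dy.
\]
The kernel in brackets is even and lies between $0$ and $2/(\pi y^2)$. As $S_{j-2}b_j=0$, we have
\begin{equation}\label{damp}
\Lambda b_j=\kL_jb_j+\kappa2^jb_j.
\end{equation}

\begin{lemma}\label{L:slow}
Assume $H_j(\eta)$ and let $G$ be admissible. Then, for $k\in\Z$, $\ell\geq1$, and $x,y\in\R$,
\begin{gather}
|m_k(x+y)-m_j(x)|\leq C\eta\big(2^{|k-j|}\jb{2^jy}\big)^\sigma,\qquad\|\p_x^\ell m_k\|_\infty\leq C_\ell\,\eta\,2^{k\ell+\sigma|k-j|},\label{s1}\\
G(m_j(x))\leq C\big(2^{|k-j|}\jb{2^jy}\big)^{2\sigma}G(m_k(x+y)),\label{s2}\\
|\kL_j(G(m_j))|\leq C\eta2^jG(m_j).\label{s3}
\end{gather}
\end{lemma}
\begin{proof}
After rescaling, which changes only the period, we may assume $j=0$. We have $m_k=\sum_{i\leq k}2^{-i}b_i'$. Bernstein's inequality gives the second bound in \eqref{s1}, as well as $\|m_k-m_0\|_\infty\leq C\eta2^{\sigma|k|}$ and
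\[
|m_0(x+y)-m_0(x)|\leq C\eta\sum_{i\leq0}2^{\sigma|i|}\min\{1,2^i|y|\}\leq C\eta\jb y^\sigma.
\]
This proves \eqref{s1}, and \eqref{s2} follows from \eqref{adm}. By \eqref{adm} and \eqref{s1}, the second difference of $G(m_0)$ at $x$ with step $y$ is bounded by $C\eta G(m_0(x))\min\{y^2,|y|^{3\sigma}\}$, which yields \eqref{s3}.
\end{proof}

The next proposition is the core of the paper. For $N\in\N$ we let
\[
\gamma_N(\ell):=2^{-\ell/4}\quad\text{if $\ell\geq0$},\qquad\gamma_N(\ell):=2^{-N|\ell|}\quad\text{if $\ell<0$}.
\]

\begin{prop}\label{P:key}
Let $f\in{\rm C}^\infty(\s)$ satisfy $H_j(\eta)$ and put $\Phi:=(\Psi(f))'$. There is $V_j\in{\rm C}^1(\s)$ with
\begin{equation}\label{K1}
|V_j'|+|(S_j\Phi)'-V_jm_j'|\leq C\eta2^ja_j,
\end{equation}
such that the function $E_j$ defined by
\begin{equation}\label{K2}
2^j\Delta_j\Phi=V_jb_j'-a_j\Lambda b_j+2^ja_jE_j
\end{equation}
satisfies, for all $N\in\N$, $p\in[1,\infty]$, and all weights $w=G(m_j)$ with admissible $G$,
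\begin{equation}\label{K3}
\|wE_j\|_p\leq C_N\,\eta\sum_{k\in\Z}\gamma_N(k-j)\|wb_k\|_p.
\end{equation}
\end{prop}
\begin{proof}
Again we rescale to $j=0$. No constant below depends on the period.\medskip

\noindent{\em Step 1: The decomposition.} Fix $\xi\in\R$, let $m:=m_0(\xi)$ and $a:=a_0(\xi)$, and set
\[
P(x,y):=\frac{f(\xi+x)-f(\xi+y)}{x-y},\qquad P_k(x,y):=\frac{S_kf(\xi+x)-S_kf(\xi+y)}{x-y}.
\]
The $x$-derivative of $\frac1\pi\PV\int_\R P\,dy$ is $-\Lambda f(\xi+x)$. The integrals of $P$ and of $\arctan P$ over $|y|<L$ are $O(\jb x)$ uniformly in $L$. Hence \eqref{Psi} gives, for each Schwartz function $K$,
\[
\int_\R K(x)(\Phi+a\Lambda f)(\xi+x)\,dx=-\frac1\pi\PV\int_\R\int_\R K'(x)(\arctan P-aP)\,dx\,dy.
\]
Since $P_k=0$ for very negative $k$, we may telescope as in Meyer \cite{Me81}:
\[
\arctan P-aP=\sum_kd_kr_k,\qquad d_k:=P_k-P_{k-1},\qquad r_k:=\int_0^1A(P_{k-1}+\tau d_k)\,d\tau-a.
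\]
To separate the transport term, let
\[
r_*(y):={\bf 1}_{[|y|\geq1]}\big(A(P_0(0,y))-a\big),\qquad\wt r_k:=r_k-\Big(1-\frac xy\Big)r_*,\qquad V_0(\xi):=-\frac1\pi\PV\int_\R\frac{r_*(y)}y\,dy.
\]
The principal value exists because $A(P_0(0,y))=1+O(y^{-2})$. As $(1-x/y)\sum_kd_k=(f(\xi+y)-f(\xi+x))/y$ and $\int_\R K'\,dx=0$, we obtain
\begin{equation}\label{dec}
\int_\R K(x)\big(\Phi+a\Lambda f-V_0(\xi)f'\big)(\xi+x)\,dx=a\sum_kI_k(\xi),
\end{equation}
where
\[
I_k(\xi):=-\frac1{\pi a}\int_\R\int_\R K'(x)\,d_k\wt r_k\,dx\,dy.
\]
The absolute convergence of the right side of \eqref{dec} follows from the bounds below.\medskip

\noindent{\em Step 2: The factors $\wt r_k$.} Let $\lambda:=2^{|k|}\jb x\jb y$ and $L_k:=\max\{1,2^{-k}\}$. We claim that
\begin{equation}\label{rk}
|\p_x^\ell\wt r_k|\leq C_\ell\,\eta\,a\,L_k^{1-(1-\sigma)\ell}\lambda^{3\sigma}\frac{\jb x}{\jb y}\qquad\text{if $\ell=0$ or $k<0$.}
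\end{equation}
Since $P_k$ is the mean of $m_k$ between $\xi+x$ and $\xi+y$, \eqref{s1} shows that $P_k$, $P_{k-1}$, $P_0(0,x)$, and $P_0(0,y)$ lie within distance $C\eta\lambda^\sigma$ of $m$.
In this range $|A^{(\ell)}|\leq C_\ell\,a\lambda^{2\sigma}$, by \eqref{adm}. Thus $|r_k|+|r_*|\leq C\eta a\lambda^{3\sigma}$.
Moreover, with $u:=(S_k-S_0)f$,
\[
y\big(P_k(x,y)-P_0(0,y)\big)=x\big(P_k(x,y)-P_0(0,x)\big)+u(\xi+y)-u(\xi+x),
\]
and $\|u\|_\infty\leq C\eta L_k^{1+\sigma}$. The same holds for $k-1$. Therefore $|r_k-r_*|\leq C\eta aL_k\lambda^{3\sigma}\jb x/|y|$ for $|y|\geq1$, and \eqref{rk} follows for $\ell=0$.

Now let $k<0$ and $\ell\geq1$. From \eqref{s1} and $(x-y)\p_x^\ell P_k=\p_x^{\ell-1}m_k(\xi+x)-\ell\p_x^{\ell-1}P_k$ we get
\[
|\p_x^\ell P_k|\leq C_\ell\,\eta L_k^{-(1-\sigma)\ell},\qquad\jb{x-y}|\p_x^\ell P_k|\leq C_\ell\,\eta L_k^{1-\ell}\lambda^\sigma,
\]
and likewise for $P_{k-1}$. We expand $\p_x^\ell r_k$ by the chain rule. In each product we use the second bound for one factor and the first bound for the others. Since $\jb y\leq C\jb x\jb{x-y}$, this gives \eqref{rk} with $r_k$ in place of $\wt r_k$. The remaining term $r_*/y$ occurs only for $\ell=1$ and obeys the same bound.\medskip

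\noindent{\em Step 3: The factors $d_k$.} For functions of $\xi$ let $\|u\|_*:=\|wu\|_p$. By \eqref{s2}, $\|u(\cdot+z)\|_*\leq C\jb z^{2\sigma}\|u\|_*$. Together with $b_k=S_{k+1}b_k$ this gives $\|\p_x^\ell b_k\|_*\leq C_\ell2^{k\ell}L_k^{2\sigma}\|b_k\|_*$. We write
\[
d_k=2^{-k}\int_0^1b_k'(\xi+y+\tau(x-y))\,d\tau=\frac{b_k(\xi+x)-b_k(\xi+y)}{2^k(x-y)},
\]
and use the first expression if $2^k|x-y|\leq1$ and the second otherwise. This yields
\begin{equation}\label{dk}
\|\p_x^\ell d_k\|_*\leq C_\ell\frac{2^{k\ell}\lambda^{2\sigma}}{1+2^k|x-y|}\|b_k\|_*,\qquad k\in\Z,\ \ell\geq0.
\end{equation}

\noindent{\em Step 4: Summation.} For $\theta\in\{1/2,6\sigma\}$ we have
\[
\sup_{x\in\R}\int_\R\frac{\jb y^{5\sigma-1}}{1+2^k|x-y|}\,dy\leq2^{-k\theta}\sup_{x\in\R}\int_\R\frac{\jb y^{5\sigma-1}}{|x-y|^\theta}\,dy\leq C2^{-k\theta}.
\]
For $k\geq0$ we take $\theta=1/2$. Minkowski's inequality, \eqref{rk}, and \eqref{dk} give
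\[
\|I_k\|_*\leq C_K\,\eta\,2^{-(1/2-5\sigma)k}\|b_k\|_*.
\]
For $k<0$, suppose that $K'$ is the $n$-th derivative of a Schwartz function. We integrate by parts $n$ times in $x$ and take $\theta=6\sigma$, to find
\[
\|I_k\|_*\leq C_{K,n}\,\eta\,2^{(1+11\sigma-(1-\sigma)n)|k|}\|b_k\|_*.
\]
If $K$ is the kernel of $\Delta_0$, then every $n$ is allowed, and \eqref{dec} says that $E_0=\sum_kI_k$. This proves \eqref{K3}.
If $K=-\chi'$, we take $n=2$, $w=1$, and $p=\infty$, and obtain
\[
|(S_0\Phi)'+a_0\Lambda m_0-V_0m_0'|\leq C\eta^2a_0.
\]
Since $\|\Lambda m_0\|_\infty\leq C\sum_{k\leq0}2^k\|b_k\|_\infty\leq C\eta$, this bounds the second term in \eqref{K1}.

Finally, we use $\xi+y$ as the variable of integration in $-\pi V_0(\xi)=\PV\int_{|y|\geq1}A(P_0(0,y))\,dy/y$ and differentiate with respect to $\xi$:
\[
-\pi V_0'(\xi)=\int_{|y|\geq1}\frac{r_*(y)+A'(P_0(0,y))(P_0(0,y)-m)}{y^2}\,dy-r_*(1)-r_*(-1).
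\]
Here the contributions of the constant $a$ to the integral and to the boundary terms have cancelled. By Step 2, $r_*(y)$ and the numerator are bounded by $C\eta a\jb y^{3\sigma}$. Hence $|V_0'|\leq C\eta a_0$.
\end{proof}

Let $D_j:=\p_t-V_j\p_x$. In view of \eqref{damp}, a smooth solution of \eqref{P} satisfies
\begin{equation}\label{sys}
D_jb_j+a_j\kL_jb_j+\kappa2^ja_jb_j=2^ja_jE_j,\qquad|D_jm_j|\leq C\eta2^ja_j
\end{equation}
at each time at which $H_j(\eta)$ holds.

\section{Existence, uniqueness, and stability}\label{S4}
Given $0<\e\leq M$ and an integer $J\geq0$, let
\[
\kU(\e,J,M):=\Big\{f\in{\rm C}(\s)\,:\,\sup_{j\geq J}\|b_j\|_\infty<\e,\quad\sup_{j\geq0}\|b_j\|_\infty<M\Big\},
\]
and let $J'\geq J$ be the least integer with $M\leq\e2^{\sigma(J'-J)}$. The bounds
\begin{equation}\label{BB}
\|b_j\|_\infty\leq2\e\quad\text{for $j\geq J$},\qquad\|b_j\|_\infty\leq2M\quad\text{for $j\geq0$}
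\end{equation}
imply $H_j(2\e)$ for all $j\geq J'$. The local rate of smoothing is measured by the weights
\[
w_j(t,x):=\big(1+\kappa2^jt\,a_j(t,x)\big)^{3/4}.
\]

\begin{prop}\label{P:ex}
There is an absolute constant $\e_1\in(0,1/2]$ with the following property. For $\e\leq\e_1$ and $J,M$ as above there is $T_*=T_*(\e,J,M)\in(0,\infty]$, with $T_*=\infty$ if $J'=0$, such that each $f_0\in\kU(\e,J,M)$ is the initial value of a classical solution on $[0,T_*)$ which satisfies \eqref{BB} and
\begin{equation}\label{AP}
w_j|b_j|\leq2\e\qquad\text{in $[0,T_*)\times\s$ for all $j\geq J$.}
\end{equation}
\end{prop}
\begin{proof}
{\em Step 1: Low frequencies.} Let $f\in{\rm C}^\infty([0,T]\times\s)$ be a solution with $f(0)\in\kU(\e,J,M)$. Its mean is constant and, because $|\Psi(f)|\leq\pi$,
\begin{equation}\label{low}
\|\p_tb_j\|_\infty\leq C4^j.
\end{equation}
If $J'>0$, we choose $T_*\leq2^{-J'}$ with $C4^{J'}T_*\leq\e/10$. Assume $T<T_*$. For $0\leq j<J'$ we then have $w_j\leq2^{3/4}$ and $|b_j|\leq2M$, and also $w_j|b_j|<2\e$ if $j\geq J$. If $J'=0$, there are no such $j$ and no restriction on $T$ is needed.\medskip

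\noindent{\em Step 2: High frequencies.} We show that $w_j|b_j|<2\e$ in $[0,T]\times\s$ for all $j\geq J'$. This is true at $t=0$, and for all large $j$ since $f$ is smooth. If it fails, there is a first time $t_*>0$ at which $w_j|b_j|=2\e$ for some $j\geq J'$ and at some point $x_*$. Replacing $f$ by $-f$ if necessary, we may assume $b_j(t_*,x_*)>0$.

At time $t_*$ the bounds \eqref{BB} hold, and hence so does $H_j(2\e)$. By \eqref{s2},
\[
w_j\leq C\max\{1,2^{j-k}\}2^{2\sigma|k-j|}w_k,
\]
while $\|w_kb_k\|_\infty\leq4\e2^{\sigma|k-j|}$ for all $k$. Thus \eqref{K3} with $N=2$ gives $\|w_jE_j\|_\infty\leq C\e^2$.
The second relation in \eqref{sys} and $|A'|\leq A$ imply
\[
|D_jw_j|\leq\big(\tfrac34\kappa+C\e\big)2^ja_jw_j.
\]
Furthermore, $b_j\leq2\e/w_j$ with equality at $x_*$. As the kernel of $\kL_j$ is nonnegative, \eqref{s3} yields
\[
\kL_jb_j\geq2\e\kL_j(1/w_j)\geq-C\e^22^j/w_j\qquad\text{at $x_*$.}
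\]
Since $(w_jb_j)'=0$ at $(t_*,x_*)$, we conclude from \eqref{sys} that at this point
\[
0\leq\p_t(w_jb_j)=D_j(w_jb_j)\leq2\e\,2^ja_j\big(\tfrac34\kappa-\kappa+C\e\big).
\]
This is impossible if $\e_1$ is small. Note that no lower bound for $a_j$ has been used, apart from its positivity.\medskip

\noindent{\em Step 3: Approximation.} From \eqref{BB} we get $\|m_j\|_\infty\leq CM(j+1)$, so that \eqref{AP} implies
\begin{equation}\label{sm}
\|b_j(t)\|_\infty\leq C_M(j+1)^{3/2}(2^jt)^{-3/4},\qquad j\geq J.
\end{equation}
In particular, $f(t)$ is bounded in $H^{17/10}(\s)$ when $t$ is bounded away from zero.

Let $f_0\in\kU(\e,J,M)$. Convolution with a nonnegative mollifier preserves this set. We solve \eqref{P} for the mollified data by Theorem~\ref{T:A} and restart each solution at a sufficiently small positive time.
This produces solutions $f_n$, smooth up to $t=0$, with $f_n(0)\in\kU(\e,J,M)$ and $f_n(0)\to f_0$ uniformly. By Steps 1--2, \eqref{sm}, and Theorem~\ref{T:A}, they exist on $[0,T_*)$.

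By \eqref{BB} and \eqref{low} the $f_n$ are equicontinuous, so a subsequence converges locally uniformly in $[0,T_*)\times\s$. The limit $f$ satisfies \eqref{BB}, \eqref{AP}, and \eqref{sm}, and $f_n(\tau)\to f(\tau)$ in $H^{5/3}(\s)$ for each $\tau>0$.
The semiflow property and the continuation criterion in Theorem~\ref{T:A} now show that $f(\tau+\cdot)$ coincides on $[0,T_*-\tau)$ with the solution of that theorem starting at $f(\tau)$. Hence $f$ is a classical solution.
\end{proof}

For uniqueness we compare an arbitrary weak solution with a smooth one by a relative energy argument. For this method in interface problems see, e.g., \cite{FH20}. When $h=0$, the identity \eqref{ID} below is the $L_2$-identity of \cite{CCGS13}. For $h\in{\rm C}^\infty(\s)$ let
\[
\omega_h(x,y):=\frac{h'(x)+h'(y)}2-\frac{h(x)-h(y)}{x-y},\qquad\kK(h):=\sup_{x\in\R}\int_\R\frac{\omega_h(x,y)^2}{(x-y)^2+(h(x)-h(y))^2}\,dy.
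\]

\begin{lemma}\label{L:re}
Let $f$ be a weak solution and $h$ a smooth solution of $\p_th=(\Psi(h))'$ on the same time interval. Then
\[
\frac{d}{dt}\|f-h\|_2^2\leq C\kK(h)\|f-h\|_2^2.
\]
\end{lemma}
\begin{proof}
With $g:=f-h$ and $\phi:=y-h(t,x)$, \eqref{WF} gives
\[
\frac12\frac{d}{dt}\|g\|_2^2=\kB(f,y-h)-\int_\s g(\Psi(h))'\,dx=:\mathcal E(f,h).
\]
Since $\mathcal E(\cdot,h)$ is continuous on $L_2(\s)$, it suffices to prove $\mathcal E(f,h)\leq C\kK(h)\|g\|_2^2$ for arbitrary $f,h\in{\rm C}^\infty(\s)$. In this case $\mathcal E(f,h)=-\int_\s g'(\Psi(f)-\Psi(h))\,dx$, by \eqref{B}. Let
\[
m:=\frac{h(x+s/2)-h(x-s/2)}s,\qquad u:=\frac{g(x+s/2)-g(x-s/2)}s,\qquad\omega:=s\p_sm.
\]
Then $\omega=\omega_h(x+s/2,x-s/2)$, and $u+s\p_su$ is the mean of $g'(x\pm s/2)$. Using \eqref{Psi} and symmetrizing, we get
\[
\mathcal E(f,h)=-\frac1\pi\PV\int_\R\int_\s(u+s\p_su)\big(\arctan(m+u)-\arctan m\big)\,dx\,ds.
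\]
With the functions $B,D,Q$ of $(m,u)$ from Lemma~\ref{L:A1}, the integrand equals $D-\omega Q+\p_s(sB)$. Since $sB=O(1/|s|)$ at infinity,
\begin{equation}\label{ID}
\mathcal E(f,h)=\frac1\pi\int_\R\int_\s(\omega Q-D)\,dx\,ds.
\end{equation}
By Lemma~\ref{L:A1} and Young's inequality, $\omega Q-D\leq C\omega^2A(m)u^2$. The integral of $\omega^2A(m)u^2$ is at most $4\kK(h)\|g\|_2^2$.
\end{proof}

The dependence of the weights $w_j$ on $x$ is essential in the next lemma.

\begin{lemma}\label{L:K}
The solution from Proposition~\ref{P:ex} satisfies $\kK(f(t))\leq C\e^2/t$ for $0<t<\min\{T_*,2^{-J'}\}$.
\end{lemma}
\begin{proof}
Fix $t$ and $x$, and let $j$ be the least integer $j\geq J'$ with $2^jt\,a_j(x)\geq1$. By minimality and \eqref{s2}, or by $2^{J'}t\leq1$ if $j=J'$, we also have $2^jt\,a_j(x)\leq C$.
Let $Y:=2^j|y|$. For $k\geq j$, \eqref{AP} and \eqref{s2} give
\[
|b_k(x+y)|\leq C\e\,2^{-2(k-j)/3}\jb Y^{2\sigma}.
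\]
As $b_k=S_{k+1}b_k$, the same bound holds for $2^{-k}b_k'$ and $4^{-k}b_k''$. Writing $f'=m_j+\sum_{k>j}2^{-k}b_k'$ and using \eqref{s1}, we find
\[
|f'(x+y)-m_j(x)|\leq C\e\jb Y^{2\sigma},\qquad|f'(x+y)-f'(x)|\leq C\e\min\{Y^{2/3},Y^{2\sigma}\}.
\]
The second bound passes to $\omega_{f}(x,x+y)$. The first one and \eqref{adm} give $A((f(x+y)-f(x))/y)\leq Ca_j(x)\jb Y^{4\sigma}$. So the integral in the definition of $\kK$ is at most
\[
C\e^2a_j(x)\int_\R\frac{\min\{Y^{4/3},Y^{8\sigma}\}}{y^2}\,dy\leq C\e^22^ja_j(x)\leq\frac{C\e^2}t.\qedhere
\]
\end{proof}

From now on $\e_1$ is so small that $\e_1^2$ times the product of the constants in Lemmas~\ref{L:re} and~\ref{L:K} is at most $1/3$.

\begin{proof}[Proof of Theorem~\ref{MT1}]
A second difference with step $nh$ is a sum of $n^2$ second differences with step $h$. Hence the second differences of $f_0$ with any step $h>0$ are bounded by $[f_0]_R(h+4h^2/R)$. The kernel of $\Delta_j$ is even and has integral zero, so
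\[
2^j\|\Delta_jf_0\|_\infty\leq C_0[f_0]_R\big(1+2^{-j}/R\big)
\]
with an absolute constant $C_0$. Let $\e_0:=\e_1/(4C_0)$. Then $f_0\in\kU(\e_1,J,M)$, where $J\geq0$ is the least integer with $2^{-J}\leq R$ and $M:=\e_1(1+1/R)$.
We set $T(R):=T_*(\e_1,J,M)$ and note that $T(\infty)=\infty$. We continue the solution of Proposition~\ref{P:ex} by Theorem~\ref{T:A}, as long as its $H^{5/3}$-norm remains locally bounded. This proves $(i)$.

To prove $(ii)$, let $g:=\wt f-f$ and $d:=\|g(0)\|_2\leq1$. Constants $C'$ may depend on $f_0$ and $T$. By Lemmas~\ref{L:re} and~\ref{L:K}, $\frac{d}{dt}\|g\|_2^2\leq(\frac1{3t}+C')\|g\|_2^2$ on $(0,T]$, and thus
\begin{equation}\label{Gr}
\|g(t)\|_2\leq C'\tau^{-1/6}\|g(\tau)\|_2,\qquad0<\tau\leq t\leq T.
\end{equation}
Let $\tau\leq\min\{1,T\}$ and $u:=\wt f(\tau)-\wt f(0)$. Lemma~\ref{L:re} with $h=0$ gives $\|\wt f(\tau)\|_2\leq\|\wt f(0)\|_2$, that is, $\|u\|_2^2\leq-2\int_\s u\wt f(0)\,dx$.
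For $n\in\N$ we have $\|\wt f(0)-S_nf_0\|_2\leq d+C'2^{-n}$. Proposition~\ref{PE} and $|\Psi|\leq\pi$ give $|\int_\s uS_nf_0\,dx|\leq C'\tau(n+1)$. Therefore
\[
\|u\|_2^2\leq C'\tau(n+1)+2\|u\|_2(d+C'2^{-n}).
\]
Choosing $2^{-n}$ comparable to $\tau$ we get $\|u\|_2\leq C'(d+\tau^{1/3})$. The same argument applies to $f$ with $d=0$, so
\[
\|g(\tau)\|_2\leq C'(d+\tau^{1/3}).
\]
If $d>0$, we use this bound for times up to $d^3$, and \eqref{Gr} with $\tau=d^3$ afterwards. If $d=0$, we let $\tau\to0$ in \eqref{Gr}. This proves $(ii)$.

If $[f(t)]_r\leq\e_0$ for some $t<T_+(f_0)$, then $(i)$ and $(ii)$, applied to $f(t)$, give $T_+(f_0)\geq t+T(r)$. This proves $(iii)$.

Finally, let $R=\infty$, so that $T_+(f_0)=\infty$, and put $g:=f-\overline{f_0}$. For $h=\overline{f_0}$ we have $\omega=0$ and $D=\frac12\ln(1+u^2)$ in \eqref{ID}. Hence
\[
\frac12\frac{d}{dt}\|g\|_2^2\leq-\frac1{1+\|f'\|_\infty^2}\int_\s g\Lambda g\,dx\leq-\big(1-\min\{1,\|f'\|_\infty^2\}\big)\|g\|_2^2.
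\]
By \eqref{sm}, $\|f'(t)\|_\infty^2\leq Ct^{-3/2}$, and $(iv)$ follows by integration.
\end{proof}

\section{The semiflow in Besov spaces}\label{S5}
We now estimate the blocks in $L_p$. The result is a frequency envelope bound in the sense of Tao \cite{Ta01}.

\begin{lemma}\label{L:env}
For each $s\geq1$ there is $\e(s)\in(0,\e_1]$ with the following property. Let $p\in[1,\infty]$, and let $f$ be a classical solution which satisfies \eqref{BB} on $[0,T]$ with $\e=\e(s)$. Then
\[
\max_{t\in[0,T]}2^{js}\|\Delta_jf(t)\|_p\leq2\sum_{k\geq0}2^{-|k-j|/5}\,2^{ks}\|\Delta_kf(0)\|_p+C_{s,J,M,T}\,2^{-j/5},\qquad j\geq0.
\]
\end{lemma}
\begin{proof}
Let first $1<p<\infty$ and $j\geq J'$, and set $\beta_j:=\|a_j^{1/p}b_j\|_p$ and $e_j:=\|a_j^{1/p}E_j\|_p$. We multiply the first equation in \eqref{sys} by $p|b_j|^{p-2}b_j$ and integrate.
By convexity, $p|b_j|^{p-2}b_j\kL_jb_j\geq\kL_j|b_j|^p$, as in \cite{CC04}. Since $\kL_j$ is symmetric,
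\[
\frac{d}{dt}\|b_j\|_p^p+p\kappa2^j\beta_j^p\leq\int_\s\big(|V_j'|+|\kL_ja_j|\big)|b_j|^p\,dx+p2^j\beta_j^{p-1}e_j.
\]
By \eqref{K1} and \eqref{s3} the integral is at most $C\e2^j\beta_j^p\leq\frac\kappa22^j\beta_j^p$, if $\e$ is small. Young's inequality then gives
\[
\frac{d}{dt}\|b_j\|_p^p+\frac\kappa22^j\beta_j^p\leq\frac\kappa22^j\Big(\frac{2e_j}\kappa\Big)^p.
\]
Fix an integer $N\geq s+2$ and let $\wt\gamma(\ell):=\gamma_N(\ell)2^{2\sigma|\ell|}$. By \eqref{K3} and \eqref{s2}, $e_j\leq C_N\e\sum_k\wt\gamma(k-j)\beta_k$. The numbers
\[
Z_j:=\max\Big\{2^{-j/p}\max_{[0,T]}\|b_j\|_p,\ (\kappa/2)^{1/p}\|\beta_j\|_{L_p((0,T))}\Big\},\qquad j\in\Z,
\]
are bounded by $C_{M,T}$. Setting $z_j:=2^{-j/p}\|b_j(0)\|_p$ for $j\geq J'$ and $z_j:=Z_j$ otherwise, we obtain after integration in time
\[
Z_j\leq z_j+C_N\e\sum_k\wt\gamma(k-j)Z_k,\qquad j\in\Z.
\]
The constants do not depend on $p$. Passing to the limit, we get the same inequality for $p=1$ and for $p=\infty$, where $Z_j=\max_{[0,T]}\|b_j\|_\infty$.

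Let $\nu(\ell):=2^{-\ell/5}$ for $\ell\geq0$ and $\nu(\ell):=2^{-(N-1)|\ell|}$ for $\ell<0$. Then $\nu(\ell-i)\leq\nu(\ell)/\nu(i)$ and $\sum_i\wt\gamma(i)/\nu(i)\leq C$, so $\nu*\wt\gamma\leq C\nu$. If $\e=\e(s)$ is small, we can therefore sum the last inequality against $\nu$ and absorb its last term:
\[
Z_j\leq\sum_k\nu(k-j)Z_k\leq2\sum_k\nu(k-j)z_k.
\]
We multiply by $2^{js'}$, where $s':=s-1+1/p\in[0,s]$. Since $\nu(k-j)2^{(j-k)s'}\leq2^{-|k-j|/5}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}~$(i)$]
The norm of $X$ is $|\overline f|+\|(2^{js}\|\Delta_jf\|_p)_{j\geq0}\|_{\ell_q}$. A bounded subset of $X$ is relatively compact if and only if the $\ell_q$-tails of these sequences tend to zero uniformly. Convolution with $2^{-|\cdot|/5}$ preserves this property.

By Bernstein's inequality, $\|b_j\|_\infty\leq C2^{js}\|\Delta_jf\|_p$. Hence every compact subset of $X$ lies in some $\kU(\e(s),J,M)$. Moreover, $[f]_\infty\leq C\sup_j\|b_j\|_\infty$, so by density $[f_0]_R\to0$ as $R\to0$ for each $f_0\in X$. Thus Theorem~\ref{MT1} applies.

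Let $f_{0,n}\to f_0$ in $X$, let $0<T<T_+(f_0)$, and denote the corresponding solutions by $f_n$ and $f$. By Proposition~\ref{P:ex} and uniqueness, all of them exist on a common interval $[0,T_0]$, $0<T_0<T$, and satisfy \eqref{BB} and \eqref{sm} there with $\e=\e(s)$. By Lemma~\ref{L:env}, their values on $[0,T_0]$ lie in a compact subset of $X$.

By Theorem~\ref{MT1}~$(ii)$ and \eqref{sm}, $f_n(T_0)\to f(T_0)$ in $H^{5/3}(\s)$. Theorem~\ref{T:A} shows that, for large $n$, the $f_n$ exist on $[0,T]$ and are uniformly bounded in ${\rm C}([T_0,T],H^{5/3}(\s))$. So \eqref{BB} holds on $[T_0,T]$ with $\e=\e(s)$ and with new $J,M$ independent of $n$.
A second application of Lemma~\ref{L:env} shows that all values of $f_n$ and $f$ on $[0,T]$ lie in a compact subset of $X$.

On this set the topologies of $X$ and $L_2(\s)$ coincide. Hence $f_n,f\in{\rm C}([0,T],X)$, and $f_n\to f$ in this space by Theorem~\ref{MT1}~$(ii)$. Together with uniqueness, this is the semiflow property.
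\end{proof}

\section{Nonexistence of solutions}\label{S6}
The obstruction is overturning, as in \cite{CCFGL12}. That paper follows analytic curves through the turning time, whereas we have to exclude all weak solutions, with no information on the interface outside a small window. We argue by compactness near the step function
\[
F_*:=4\cdot{\bf 1}_{(-2,-1)}+8\cdot{\bf 1}_{(-1,0)}.
\]
The flow shears its vertical wall $\{0\}\times(0,8)$ in a way that no graph can follow.

\begin{prop}\label{P:no}
There is $\delta\in(0,1/3)$ with the following property. If $f_0\in L_2(\s)$, $\lambda>0$, and $x_0,y_0\in\R$ satisfy
\begin{equation}\label{close}
\int_{-1/\delta}^{1/\delta}\Big|\frac{f_0(x_0+\lambda x)-y_0}\lambda-F_*(x)\Big|\,dx<\delta,
\end{equation}
then there is no weak solution on $[0,\lambda]$ with initial value $f_0$.
\end{prop}
\begin{proof}
Otherwise there is a counterexample for each $\delta=n^{-2}$, $n\geq2$. After translating and rescaling, we obtain periodic functions $F_n\in{\rm C}([0,1],L_{2,loc}(\R))$ which satisfy \eqref{TE}, with the velocity \eqref{v}, and
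\begin{equation}\label{init}
\int_{-n^2}^{n^2}|F_n(0)-F_*|\,dx<n^{-2}.
\end{equation}

\noindent{\em Step 1: A moving frame.} The far field may produce a large, almost constant velocity. We remove it by a change of frame, as is done for BMO drifts in \cite{CV10}. For fixed $n$, the function
\[
c_n(t,z):=-\frac1\pi\PV\int_{|\xi-x|>1}\frac{z-z_{F_n(t)}(\xi)}{|z-z_{F_n(t)}(\xi)|^2}\,d\xi
\]
is bounded and continuous. Indeed, summation over the periods turns it into the integral of a bounded kernel over one period.
By Peano's theorem there is $\zeta\in{\rm C}^1([0,1],\R^2)$ with $\dot\zeta=c_n(t,\zeta)$ and $\zeta(0)=0$. We replace $F_n(t,x)$ by $F_n(t,x+\zeta^1(t))-\zeta^2(t)$. Then \eqref{init} is unchanged, and $\rho_n:=\rho[F_n]$ solves
\begin{equation}\label{MF}
\p_t\rho_n+{\rm div}(\rho_n\kV[F_n])=0,
\end{equation}
where
\[
\kV[F](z):=-\frac1\pi\int_\R\Big[\frac{z-z_F(\xi)}{|z-z_F(\xi)|^2}+{\bf 1}_{[|\xi|>1]}\frac{z_F(\xi)}{|z_F(\xi)|^2}\Big]\,d\xi+\big(0,\sign(y-F(x))\big).
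\]
Let $R\geq1$. For $|z|\leq R$ and $|\xi|\geq2R$ the bracket has modulus at most $2R/\xi^2$. Also $\int_E|z-\wt z|^{-1}\,dz\leq C|E|^{1/2}$ for all $\wt z$. Hence, for every measurable $F$,
\begin{equation}\label{UI}
\int_E|\kV[F]|\,dz\leq C_R|E|^{1/2}\qquad\text{for all measurable $E\subset[|z|\leq R]$.}
\end{equation}

\noindent{\em Step 2: The horizontal velocity near the wall.} Fix $\tau\in[0,1]$ and $x\in\R$. By \eqref{init}--\eqref{UI}, $\rho_n(\tau/n)$ converges weakly-$*$ to $\rho[F_*]$. All these functions are characteristic functions, so the convergence holds in $L_{1,loc}(\R^2)$. Thus $F_n(\tau/n)\to F_*$ locally in measure. We claim that the first component of $\kV$ satisfies
\begin{equation}\label{tr}
\kV^1[F_n(\tau/n)](x/n,\cdot)\to U:=\kV^1[F_*](0,\cdot)\qquad\text{in $L_1((0,8))$.}
\end{equation}
Since $\int_\R|\alpha|/(\alpha^2+y^2)\,dy=\pi$ for $\alpha\neq0$, the part $|\xi|<r<1$ of the integral has norm at most $2r$ in $L_1(dy)$, whatever the function $F$ and the abscissa are. The part $|\xi|>r$ converges by dominated convergence. Letting $r\to0$ proves \eqref{tr}.
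The same identity and the decay of the bracket show that the functions in \eqref{tr} are bounded in $L_1((0,8))$, uniformly for $\tau\in[0,1]$ and $|x|\leq n$.

An elementary integration gives, for $0<y<8$ and some constant $c>0$,
\[
e^{2\pi U(y)}=c\cdot\frac{(y-8)^2}{1+(y-8)^2}\cdot\frac{1+(y-4)^2}{4+(y-4)^2}\cdot\frac{4+y^2}{y^2}.
\]
The right side equals $5c/17$ at $y=4$ and $5c/9$ at $y=6$. Hence $U(4)<U(6)$.\medskip

\noindent{\em Step 3: The limit equation.} On $(0,1)\times\R\times(0,8)$ let
\[
\wt\rho_n(\tau,x,y):=\rho_n(\tau/n,x/n,y),\qquad\wt v_n(\tau,x,y):=\kV[F_n(\tau/n)](x/n,y).
\]
Then \eqref{MF} becomes
\[
\p_\tau\wt\rho_n+\p_x(\wt\rho_n\wt v_n^1)+\p_y(\wt\rho_n\wt v_n^2/n)=0.
\]
On bounded sets, $\wt v_n^1\to U$ in $L_1$ by Step 2, and $\wt v_n^2/n\to0$ in $L_1$ by \eqref{UI} with $E=(-R/n,R/n)\times(0,8)$. By \eqref{init}, $\wt\rho_n(0)\to{\bf 1}_{[x<0]}$ in $L_{1,loc}$.
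Consequently, a weak-$*$ limit point $\wt\rho$ of $(\wt\rho_n)$ is a distributional solution of
\[
\p_\tau\wt\rho+U(y)\p_x\wt\rho=0,\qquad\wt\rho(0)={\bf 1}_{[x<0]}.
\]
As $U$ is smooth on $(0,8)$, this forces $\wt\rho={\bf 1}_{[x<\tau U(y)]}$. Each $\wt\rho_n$ is nonincreasing in $y$, being the characteristic function of a subgraph, and so is $\wt\rho$. Therefore $U$ is nonincreasing, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}~$(ii)$ and $(iii)$]
Choose $F\in{\rm C}_0^\infty((-3,1))$ with $\|F-F_*\|_{L_1(\R)}<\delta/2$. For small $\lambda>0$ let $g_\lambda$ be the $2\pi$-periodic extension of $\lambda F(\cdot/\lambda)$. Bernstein's inequality gives
\begin{equation}\label{bump}
\|\Delta_jg_\lambda\|_p\leq C\lambda^{1+1/p}\min\{1,(2^j\lambda)^{-3}\}.
\end{equation}

Let $s<1+1/p$. Then $g_\lambda\to0$ in $X$ as $\lambda\to0$, by \eqref{bump}. For $N\geq1$ let $O_N$ be the set of all $f_0\in X$ which satisfy \eqref{close} for some $x_0,y_0\in\R$ and some $\lambda<1/N$. This set is open because $X\hookrightarrow L_2(\s)$.
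If $h\in{\rm C}^\infty(\s)$, we choose $x_0$ with $h'(x_0)=0$ and put $y_0:=h(x_0)$. Then $h+g_\lambda(\cdot-x_0)\in O_N$ for all small $\lambda$, so $O_N$ is dense.
By Baire's theorem, $\bigcap_NO_N$ is a dense $G_\delta$-set, and Proposition~\ref{P:no} gives $(ii)$.

For $(iii)$, let $n_0$ be so large that the intervals $[|x-2^{-n}|<4^{-n}/\delta]$, $n\geq n_0$, are disjoint subsets of $(0,1)$, and set
\[
f_0:=\sum_{n\geq n_0}g_{4^{-n}}(\cdot-2^{-n}).
\]
This function is Lipschitz continuous and smooth away from $0$. By \eqref{bump},
\[
4^j\|\Delta_jf_0\|_1\leq C\sum_n\min\big\{(2^j4^{-n})^2,(2^j4^{-n})^{-1}\big\}\leq C,
\]
so $f_0\in B^2_{1,\infty}(\s)$. Finally, \eqref{close} holds with $(\lambda,x_0,y_0)=(4^{-n},2^{-n},0)$ for every $n\geq n_0$, and Proposition~\ref{P:no} applies.
\end{proof}

\appendix
\section{Auxiliary results}\label{S:A}
The following elementary inequality enters the proof of Lemma~\ref{L:re}.

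\begin{lemma}\label{L:A1}
For $m,u\in\R$ let $B:=\int_0^u(\arctan(m+r)-\arctan m)\,dr$ and
\[
D:=u\p_uB-B=\int_0^urA(m+r)\,dr,\qquad Q:=\p_mB=\arctan(m+u)-\arctan m-A(m)u.
\]
Then $D\geq0$ and $Q^2\leq CA(m)u^2D$.
\end{lemma}
\begin{proof}
For $|r|\leq\jb m/2$ we have $A(m)/4\leq A(m+r)\leq4A(m)$. If $|u|\leq\jb m/2$, this gives $D\geq A(m)u^2/8$ and, by Taylor's formula and $|A'|\leq A$, also $|Q|\leq2A(m)u^2$.
If $|u|>\jb m/2$, then $D\geq1/32$ and $|Q|\leq\pi+A(m)|u|\leq C|u|/\jb m$. The claim follows in both cases.
\end{proof}

We close with the case $s=5/3$ of \cite[Theorem 1.1]{MM}.

\begin{thm}[A.-V.~Matioc and B.-V.~Matioc]\label{T:A}
For every $f_0\in H^{5/3}(\s)$ there is exactly one maximal solution of \eqref{P} in
\[
{\rm C}([0,T_+),H^{5/3}(\s))\cap{\rm C}((0,T_+),H^2(\s))\cap{\rm C}^1((0,T_+),H^1(\s)),\qquad T_+=T_+(f_0)\in(0,\infty].
\]
It is real-analytic in $(0,T_+)\times\R$, and it is unbounded in $H^{5/3}(\s)$ if $T_+<\infty$. These solutions form a semiflow on $H^{5/3}(\s)$. In particular, the set $\{(t,f_0):0\leq t<T_+(f_0)\}$ is open in $[0,\infty)\times H^{5/3}(\s)$, and the solution map is continuous on it.
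\end{thm}

\end{document}
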